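\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\sf Proof.}}{\hfill $\boxtimes$\par\medskip}
\renewcommand{\phi}{\varphi}
\newcommand{\K}{{\sf K}}

\begin{document}
\begin{frontmatter}
\title{Intelligence in Finite Strategic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naumov and Yuan axiomatized coalition power with intelligence and distributed knowledge using games with infinitely many states and actions, and they left decidability open. This article proves that their logical system is complete with respect to finite games and is EXPTIME-complete. A satisfiable formula of length $n$ with $k$ agents has a model with at most $2^n$ states and $n\cdot 2^{2^{O(k)}}$ actions. Both bounds are optimal up to the constants in them. In particular, a doubly exponential number of actions is unavoidable.
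\end{abstract}
\end{frontmatter}

\section{Introduction}

A rock-paper-scissors player who peeks at her opponent's hand can always win. So can the opponent, if he is the one who peeks. Yet they never both win, because no two gestures beat each other.

Now suppose that twenty teams sit around a table and we are asked to design a similar game for them. Each player who peeks at the gestures of the team on her left must be able to make her own team a winner, but the twenty teams must never all win at once. If integers can be used as gestures, then the task is easy: a team wins if one of its members shows a number larger than all numbers shown by the team on the left. If each team has a single player, then two gestures are enough: nineteen players win by copying their neighbors and the last one wins by not copying. However, if two opposite teams have one player each and the other teams have two, then {\em any} such game needs at least $2^{512}$ gestures. We will see why this is so, and why finitely many gestures are always enough.

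Requirements of this kind can be stated in the logic of Naumov and Yuan~\cite{ny21}. Their formula $[C]_B\phi$ says that coalition $C$ knows how to achieve $\phi$ once it is told the actions of coalition $B$. In rock-paper-scissors,
$$
[\mbox{Alice}]_{\mbox{\footnotesize Bob}}(\mbox{Alice wins})\;\wedge\;
[\mbox{Bob}]_{\mbox{\footnotesize Alice}}(\mbox{Bob wins}).
$$
They gave a sound and complete axiomatization of this modality together with the distributed knowledge modality $\K_C$ in games with imperfect information. Their canonical game is infinite in two ways: its states form an infinite tree, and its actions contain integer keys, as in the easy solution above. In the conclusion of their preprint they ask if the logic is decidable, point to the integer keys as the obstacle to filtration, and suggest trying a finite circular order instead.

This logic builds on Pauly's logic of coalition power~\cite{p02} and on its epistemic~\cite{aa19} and know-how~\cite{nt18} versions, in which a strategy cannot depend on the actions of the opponents. Such dependence is present in the logic of conditional strategic reasoning of Goranko and Ju~\cite{gj22}, two fragments of which were axiomatized by Li and Ju~\cite{lj24}, and in the first-order coalition logic of Catta, Galimullin, and Murano~\cite{cgm25}. The result closest to ours is due to Mogavero, Murano, Perelli, and Vardi~\cite{mmpv17}. They proved that One-Goal Strategy Logic is decidable in doubly exponential time and that its satisfiable sentences have tree models with finitely many actions. They too have to exclude circular dependencies between actions; see also Bova and Mogavero~\cite{bm17}. These logics of dependent strategies assume perfect information, so they express neither distributed knowledge nor know-how. On the combinatorial side, Anbalagan et al.~\cite{ahlnvw15} used a theorem of Haight to obtain finite digraphs without short cycles in which every small set of vertices is dominated. Such digraphs could serve as finite sets of keys, but that work gives no bound on their size.

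The main contribution of this article is a completeness theorem for {\em finite} games, together with lower bounds on the size of these games. Let $N(n,k)$ be the least number of actions that suffices to satisfy each satisfiable formula of length at most $n$ with at most $k$ agents. We show that, for an absolute constant $c$, all $k\ge 2$, and all $n\ge ck$,
\begin{equation}\label{main bounds}
\frac{n}{c}\cdot 2^{\frac14\cdot 3^{k/6}}\;\le\; N(n,k)\;\le\; n\cdot 2^{9k\cdot 3^{k/3}}.
\end{equation}
The upper bound is achieved with at most $2^n$ states, and $2^{\Omega(n)}$ states can be necessary. The suggested circular order does work when every intelligence report is about a single agent, and then $n(k+1)$ actions suffice. Reports about two agents already force doubly exponential growth. In spite of this, the logic is decidable in single exponential time, and it is EXPTIME-complete. We do not determine where between $k/6$ and $k/3$ the true exponent in~(\ref{main bounds}) lies.

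\section{Outline}

Section~\ref{syntax section} recalls the language and the games. Section~\ref{axioms section} recalls the axioms and derives two principles from them. In Section~\ref{keys section} we build a finite replacement for the integer keys, and in Section~\ref{completeness section} we use it to prove the completeness. Section~\ref{lower section} contains the lower bounds and Section~\ref{complexity section} the decision procedure. Section~\ref{conclusion section} states what remains open.

\section{Syntax and Semantics}\label{syntax section}

The language and the semantics are those of~\cite{ny21}. We fix an infinite set of propositional variables and a set of agents $\mathcal{A}$, whose finite subsets are called coalitions. In the lower bounds we assume that $\mathcal{A}$ contains as many agents as the statement mentions.

\begin{definition}
Language $\Phi$ is given by the grammar
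$$
\phi := p\;|\;\neg\phi\;|\;\phi\to\phi\;|\;\K_C\phi\;|\;[C]_B\phi,
$$
where $p$ is a propositional variable and $B,C$ are disjoint coalitions.
\end{definition}

The other Boolean connectives and $\bot$ are the usual abbreviations. The {\em length} of a formula is the total number of occurrences of variables, connectives, modalities, and agents in it. We call formulae $\K_C\phi$ and $[C]_B\phi$ {\em modal} and we call $C$ their {\em owner}. In formula $[C]_B\phi$, coalition $B$ is the {\em observed coalition} and $\phi$ is the {\em goal}.

\begin{definition}
A game $(W,\{\sim_a\}_{a\in \mathcal{A}},\Delta,M,\pi)$ consists of
\begin{enumerate}
\item a set of states $W$,
\item an equivalence relation $\sim_a$ on $W$ for each agent $a$,
\item a nonempty set of actions $\Delta$,
\item a mechanism $M\subseteq W\times\Delta^{\mathcal{A}}\times W$,
\item a set $\pi(p)\subseteq W$ for each propositional variable $p$.
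\end{enumerate}
\end{definition}

A game is {\em finite} if $W$ and $\Delta$ are finite. It is {\em deterministic} if for each $w\in W$ and each $\delta\in\Delta^\mathcal{A}$ there is exactly one $u$ such that $(w,\delta,u)\in M$. Elements of $\Delta^C$ are called {\em profiles} of coalition $C$. Notation $w\sim_C w'$ means that $w\sim_a w'$ for all $a\in C$, and $f=_C g$ means that functions $f$ and $g$ agree on $C$.

\begin{definition}\label{sat}
Satisfaction of a formula in a state $w$ of a game is defined recursively:
\begin{enumerate}
\item $w\Vdash p$ if $w\in\pi(p)$,
\item $w\Vdash\neg\phi$ if $w\nVdash\phi$,
\item $w\Vdash\phi\to\psi$ if $w\nVdash\phi$ or $w\Vdash\psi$,
\item $w\Vdash\K_C\phi$ if $w'\Vdash\phi$ whenever $w\sim_C w'$,
\item $w\Vdash[C]_B\phi$ if for each $\beta\in\Delta^B$ there is $\gamma\in\Delta^C$ such that $u\Vdash\phi$ whenever $(w',\delta,u)\in M$, $w\sim_C w'$, $\delta=_B\beta$, and $\delta=_C\gamma$.
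\end{enumerate}
\end{definition}

\section{Axioms}\label{axioms section}

The system of Naumov and Yuan extends propositional logic by the instances in $\Phi$ of the following schemata:
\begin{enumerate}
\item Truth: $\K_C\phi\to\phi$,
\item Distributivity: $\K_C(\phi\to\psi)\to(\K_C\phi\to\K_C\psi)$,
\item Negative Introspection: $\neg\K_C\phi\to\K_C\neg\K_C\phi$,
\item Epistemic Monotonicity: $\K_C\phi\to\K_D\phi$ for $C\subseteq D$,
\item Strategic Introspection: $[C]_B\phi\to\K_C[C]_B\phi$,
\item Empty Coalition: $\K_\varnothing\phi\to[\varnothing]_\varnothing\phi$,
\item Cooperation: $[C]_B(\phi\to\psi)\to([D]_{B\cup C}\phi\to[C\cup D]_B\psi)$ for pairwise disjoint $B$, $C$, $D$,
\item Intelligence Monotonicity: $[C]_B\phi\to[C]_{B'}\phi$ for $B\subseteq B'$,
\item None to Analyze: $[\varnothing]_B\phi\to[\varnothing]_\varnothing\phi$.
\end{enumerate}
Its rules are Modus Ponens, Epistemic Necessitation (from $\phi$ infer $\K_C\phi$), and Strategic Necessitation (from $\phi$ infer $[C]_B\phi$). Notation $\vdash\phi$ means that $\phi$ is a theorem, and $X\vdash\phi$ means that $\phi$ follows from $X$ and the theorems by Modus Ponens alone. A set $X$ is consistent if $X\nvdash\bot$, and a formula $\phi$ is consistent if $\nvdash\neg\phi$. The only result from~\cite{ny21} that we rely on is the soundness.

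\begin{theorem}[Naumov and Yuan]\label{soundness}
If $\vdash\phi$, then $\phi$ is satisfied in each state of each game.
\end{theorem}

\begin{lemma}\label{introspection lemma}
If $\mu$ is a modal formula with owner $D\subseteq C$, then $\vdash\mu\to\K_C\mu$ and $\vdash\neg\mu\to\K_C\neg\mu$.
\end{lemma}
\begin{proof}
By the Epistemic Monotonicity axiom, we can assume that $C=D$. Formula $\mu\to\K_D\mu$ is an instance either of the Strategic Introspection axiom or of the positive introspection principle, which is provable in S5~\cite{fhmv95}. Hence, $\vdash\neg\K_D\mu\to\neg\mu$. Thus, $\vdash\K_D\neg\K_D\mu\to\K_D\neg\mu$ by the Epistemic Necessitation rule and the Distributivity axiom. Finally, $\vdash\neg\mu\to\K_D\neg\K_D\mu$ by the Truth and the Negative Introspection axioms.
\end{proof}

The next definition describes when a coalition can carry out several strategies together. We say that formula $[P]_Q\psi$ {\em waits for} formula $[P']_{Q'}\psi'$ if $P\neq\varnothing$ and $Q\cap P'\neq\varnothing$.

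\begin{definition}\label{plan}
For disjoint coalitions $B$ and $C$, a $(C,B)$-plan is a finite set $\Pi$ of formulae of the form $[P]_Q\psi$ such that
\begin{enumerate}
\item the owner of each member of $\Pi$ is a subset of $C$, and distinct members have disjoint owners,
\item if $[P]_Q\psi\in\Pi$ and $P\neq\varnothing$, then $Q\subseteq B\cup C$,
\item relation ``waits for'' has no cycles on $\Pi$.
\end{enumerate}
\end{definition}

Note that any subset of a $(C,B)$-plan is a $(C,B)$-plan. The following lemma isolates a derivation that appears inside the completeness proof in~\cite{ny21}.

\begin{lemma}\label{plan lemma}
If $\Pi$ is a $(C,B)$-plan and $\theta$ is the conjunction of the goals of its members, then $\Pi,\K_\varnothing(\theta\to\psi)\vdash[C]_B\psi$.
\end{lemma}
\begin{proof}
By item 3 of Definition~\ref{plan}, the members of $\Pi$ can be listed as $[P_1]_{Q_1}\psi_1,\dots,[P_m]_{Q_m}\psi_m$ so that each of them waits only for earlier ones. For $0\le i\le m$, let
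$$
C_i=C\setminus(P_{i+1}\cup\dots\cup P_m),\qquad
\chi_i=\psi_{i+1}\to(\dots\to(\psi_m\to\psi)\dots).
$$
Then, $C_m=C$ and $\chi_m=\psi$. We derive $[C_i]_B\chi_i$ by induction on $i$.

Assumption $\K_\varnothing(\theta\to\psi)$ yields $\K_\varnothing\chi_0$ by the Epistemic Necessitation rule and the Distributivity axiom. This gives $[\varnothing]_{B\cup C_0}\chi_0$ by the Empty Coalition and the Intelligence Monotonicity axioms. Also, $\vdash[C_0]_B(\chi_0\to\chi_0)$ by the Strategic Necessitation rule. Hence, we obtain $[C_0]_B\chi_0$ by the Cooperation axiom.

Let $i\ge 1$. If $P_i\neq\varnothing$, then $Q_i\subseteq B\cup C_{i-1}$ by item 2 of Definition~\ref{plan} and the choice of the order. If $P_i=\varnothing$, then the None to Analyze axiom allows us to replace $Q_i$ with $\varnothing$. In both cases, the Intelligence Monotonicity axiom gives $[P_i]_{B\cup C_{i-1}}\psi_i$. The induction hypothesis gives $[C_{i-1}]_B(\psi_i\to\chi_i)$. Sets $B$, $C_{i-1}$, and $P_i$ are pairwise disjoint and $C_{i-1}\cup P_i=C_i$. Therefore, we obtain $[C_i]_B\chi_i$ by the Cooperation axiom.
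\end{proof}

\section{Key Systems}\label{keys section}

In the canonical game of~\cite{ny21}, a coalition shows that it has seen the keys of coalition $B$ by answering with a larger key. Only two properties of this answer matter, and we take them as a definition. Throughout this section, $A$ is a set of $k$ agents and $\mathcal{B}$ is a family of subsets of $A$. If function $\zeta$ is defined on a superset of $B$, then $f_B(\zeta)$ is the value of $f_B$ on the restriction of $\zeta$ to $B$.

\begin{definition}\label{key system}
A key system for $\mathcal{B}$ is a nonempty set of keys $Z$ with a function $f_B:Z^B\to Z$ for each $B\in\mathcal{B}$ such that the following conditions hold.
\begin{enumerate}
\item Acyclicity: no $\zeta\in Z^A$ has a cycle. A cycle consists of agents $a_0,\dots,a_m$ from $A$ and sets $B_0,\dots,B_{m-1}$ from $\mathcal{B}$ such that $m\ge 1$, $a_m=a_0$, and
$$
a_{i+1}\in B_i\quad\mbox{and}\quad\zeta(a_i)=f_{B_i}(\zeta)\quad\mbox{for each } i<m.
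$$
\item Escape: for each set $Y$ of at most $k$ keys there is a key $z$ such that $f_B(\zeta)\notin Y$ for each $B\in\mathcal{B}$ and each $\zeta\in Z^B$ that takes value $z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{circle lemma}
If each set in $\mathcal{B}$ has at most one element, then $\mathcal{B}$ has a key system with $k+1$ keys.
\end{lemma}
\begin{proof}
Let $Z$ be the set of residues modulo $k+1$, let $f_\varnothing$ be zero, and let $f_{\{b\}}(\zeta)=\zeta(b)+1$. In a shortest cycle, agents $a_0,\dots,a_{m-1}$ are distinct, so $1\le m\le k$. At the same time, $\zeta(a_0)=\zeta(a_0)+m$ modulo $k+1$, which is impossible. For the Escape condition, choose $z$ such that $z+1\notin Y$.
\end{proof}

In the general case, one would like an answer to quote the keys that it answers and to carry a serial number that occurs in none of them. Around a cycle, this number would be quoted back to its author, which is a contradiction. As observed in~\cite{ny21}, such quoting leads to unbounded recursion. We bound it by noting that only {\em shortest} cycles have to be excluded. Hence, an agent who sees $b$ directly can discard everything that she learns about $b$ second-hand.

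\begin{definition}\label{report}
A report over a set $U\subseteq A$ is a triple $(e,B,\rho)$, where
\begin{enumerate}
\item $e\in\{1,\dots,4^k\}$ is the serial number of the report,
\item $B$ is a subset of $U$,
\item function $\rho$ maps each agent in $B$ to a report over $U\setminus B$.
\end{enumerate}
\end{definition}

The recursion terminates because either $B$ is empty or $U\setminus B$ is smaller than $U$. We view a report as a tree whose root is labeled with $(e,B)$ and has subtrees $\rho(b)$. A number {\em occurs} in a report if it is the serial number at one of the nodes.

\begin{lemma}\label{nodes lemma}
A report over a set of size $u$ has at most $3^{u/3+1}-1$ nodes.
\end{lemma}
\begin{proof}
We use induction on $u$. Let the root have $j$ children. If $j=0$, then there is only one node. If $j=1$, then the number of nodes is at most $3^{(u-1)/3+1}$, which is at most $3^{u/3+1}-1$ because $3(3^{1/3}-1)>1$. If $j\ge 2$, then it is at most
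$$
1+j\left(3^{(u-j)/3+1}-1\right)\le 3^{u/3+1}+1-j\le 3^{u/3+1}-1,
$$
because $j\le 3^{j/3}$ for each positive integer $j$.
\end{proof}

\begin{definition}\label{pruning}
The pruning of a report $z=(e,B,\rho)$ to a set $V\subseteq A$ is $z|V=(e,B\cap V,\rho')$, where $\rho'(b)=\rho(b)|(V\setminus B)$ for each $b\in B\cap V$.
\end{definition}

\begin{lemma}\label{pruning lemma}
Triple $z|V$ is a report over $V$, and each number that occurs in $z|V$ occurs in $z$. If $V\subseteq U$, then $(z|U)|V=z|V$.
\end{lemma}
\begin{proof}
We use induction on the height of $z=(e,B,\rho)$. The first sentence follows from the induction hypothesis because $V\setminus(B\cap V)=V\setminus B$. Let $V\subseteq U$. The roots of $(z|U)|V$ and $z|V$ are both labeled with $(e,B\cap V)$. Since $V\setminus(B\cap U)=V\setminus B$, their subtrees at an agent $b$ are $(\rho(b)|(U\setminus B))|(V\setminus B)$ and $\rho(b)|(V\setminus B)$. These are equal by the induction hypothesis.
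\end{proof}

\begin{lemma}\label{key lemma}
Each family $\mathcal{B}$ has a key system with at most $2^{9k\cdot 3^{k/3}}$ keys.
\end{lemma}
\begin{proof}
Let $Z$ be the set of all reports over $A$. Fix an order on $A$. A report is determined by the list of its labels in preorder, and no such list is a proper prefix of another one. There are $4^k\cdot 2^k$ labels. Thus, by Lemma~\ref{nodes lemma},
$$
|Z|\le (8^k)^{3^{k/3+1}}=2^{9k\cdot 3^{k/3}}.
$$

For $\zeta\in Z^B$, let $f_B(\zeta)=(e,B,\rho)$, where $\rho(b)=\zeta(b)|(A\setminus B)$ and $e$ is the least serial number that occurs in none of the reports $\zeta(b)$, $b\in B$. Such a number exists by Lemma~\ref{nodes lemma} because $k(3^{k/3+1}-1)<4^k$. This inequality is checked directly for $k\le 1$, and for $k\ge 2$ its left side is less than $3\cdot 9^{k/3}<4^k$.

To verify the Escape condition, consider a set $Y$ of at most $k$ keys. Let $z$ be a report that consists of a root and $k$ leaves, such that the serial number of each key in $Y$ is at one of the leaves. If $\zeta\in Z^B$ takes value $z$, then the serial number of $f_B(\zeta)$ does not occur in $z$. Hence, $f_B(\zeta)\notin Y$.

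To verify the Acyclicity condition, suppose that $\zeta\in Z^A$ has a cycle, and choose one with the least $m$. Then,
\begin{equation}\label{no chords}
a_j\notin B_i\quad\mbox{ whenever } i+2\le j\le m,
\end{equation}
because otherwise $a_0,\dots,a_i,a_j,\dots,a_m$ would form a shorter cycle. Let $e$ be the serial number of $\zeta(a_0)$.

\begin{claim}\label{return claim}
If $1\le i\le m$ and $\{a_{i+1},\dots,a_m\}\subseteq V\subseteq A$, then $e$ occurs in $\zeta(a_i)|V$.
\end{claim}
\begin{proof}
We use backward induction on $i$. If $i=m$, then $e$ is at the root because $a_m=a_0$. Let $i<m$. Then, $\zeta(a_i)=f_{B_i}(\zeta)$ and $a_{i+1}\in B_i\cap V$. Thus, by Definition~\ref{pruning} and Lemma~\ref{pruning lemma}, report $\zeta(a_i)|V$ has the subtree
$$
\big(\zeta(a_{i+1})|(A\setminus B_i)\big)|(V\setminus B_i)=\zeta(a_{i+1})|(V\setminus B_i).
$$
Set $V\setminus B_i$ contains $a_{i+2},\dots,a_m$ by statement~(\ref{no chords}). Therefore, $e$ occurs in this subtree by the induction hypothesis.
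\end{proof}

By Claim~\ref{return claim} and Lemma~\ref{pruning lemma}, number $e$ occurs in $\zeta(a_1)$. This contradicts the definition of $f_{B_0}$, because $a_1\in B_0$ and $e$ is the serial number of $f_{B_0}(\zeta)$.
\end{proof}

\section{Completeness}\label{completeness section}

In this section we fix a formula $\phi$ of length $n$. Let $\Sigma$ be the set of its subformulae, $A$ be the set of its $k$ agents, and $\mathcal{B}$ be the family of its observed coalitions.

The proof has two steps. First, we turn the consistency of $\phi$ into a finite certificate that does not mention actions at all. This is what will allow us to decide satisfiability without writing down a doubly exponential game. Second, we combine the certificate with a key system to build a game.

A {\em type} is a set $t\subseteq\Sigma$ such that, for formulae in $\Sigma$, we have $\neg\psi\in t$ iff $\psi\notin t$; $\psi\to\chi\in t$ iff $\psi\notin t$ or $\chi\in t$; and $\K_C\psi\in t$ only if $\psi\in t$. We write $s\equiv_C t$ if types $s$ and $t$ contain the same modal formulae whose owners are subsets of $C$.

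\begin{definition}\label{coherent}
A set $T$ of types is coherent if for each $t\in T$,
\begin{enumerate}
\item $s\equiv_\varnothing t$ for each $s\in T$,
\item if $\K_C\psi\in\Sigma\setminus t$, then there is $s\in T$ such that $s\equiv_C t$ and $\psi\notin s$,
\item if $[C]_B\psi\in\Sigma\setminus t$ and $\Pi\subseteq t$ is a $(C,B)$-plan, then there is $s\in T$ that contains the goals of all members of $\Pi$ and does not contain $\psi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{coherent exists lemma}
If $\phi$ is consistent, then $\phi$ belongs to a type from a coherent set.
\end{lemma}
\begin{proof}
By Lindenbaum's lemma, $\phi$ belongs to a maximal consistent set $X_0\subseteq\Phi$. Let $\mathcal{X}$ be the family of all maximal consistent sets that agree with $X_0$ on modal formulae with the empty owner, and let $T=\{X\cap\Sigma\;|\;X\in\mathcal{X}\}$. The elements of $T$ are types, and item 1 of Definition~\ref{coherent} holds.

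Suppose that $X\in\mathcal{X}$ and $\K_C\chi\notin X$, where $\chi\in\Phi$. Then, set $\{\neg\chi\}\cup\{\sigma\;|\;\K_C\sigma\in X\}$ is consistent, since otherwise $X\vdash\K_C\chi$ by the Epistemic Necessitation rule and the Distributivity axiom. Let $X'$ be a maximal consistent extension of this set. By Lemma~\ref{introspection lemma}, sets $X$ and $X'$ agree on all modal formulae whose owners are subsets of $C$. In particular, $X'\in\mathcal{X}$. Since $\chi\notin X'$, this proves item 2.

Suppose that $[C]_B\psi\notin X$ and $\Pi\subseteq X$ is a $(C,B)$-plan. Let $\theta$ be the conjunction of its goals. Then, $\K_\varnothing(\theta\to\psi)\notin X$ by Lemma~\ref{plan lemma}. By the previous paragraph, there is $X'\in\mathcal{X}$ such that $\theta\in X'$ and $\psi\notin X'$. This proves item 3.
\end{proof}

We now fix a coherent set $T$ and a key system $Z$ for $\mathcal{B}$, and define the canonical game $G(T,Z)$. Types cannot serve as its states, because $s\equiv_{\{a\}}t$ and $s\equiv_{\{b\}}t$ do not imply $s\equiv_{\{a,b\}}t$. Instead of unraveling the types into a tree, we split the truth value of each modal formula between the members of its owner, as in the standard parity scheme of secret sharing. Copying constructions in a similar spirit are known for distributed knowledge; see, for example,~\cite{b25}.

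\begin{definition}\label{canonical state}
A state is a pair $w=(t,\sigma)$, where $t\in T$ and
\begin{enumerate}
\item $\sigma$ assigns a bit $\sigma(\mu,a)$ to each modal formula $\mu\in\Sigma$ and each agent $a$ in the owner of $\mu$,
\item if $\mu$ has a nonempty owner $D$, then $\mu\in t$ iff $\sum_{a\in D}\sigma(\mu,a)$ is odd.
\end{enumerate}
Let $(t,\sigma)\sim_a(t',\sigma')$ if $\sigma(\mu,a)=\sigma'(\mu,a)$ for each $\mu$ whose owner contains $a$.
\end{definition}

We denote the type $t$ of state $w$ by $tp(w)$ and let $\pi(p)=\{w\;|\;p\in tp(w)\}$. Each type in $T$ is the type of some state. A state is specified by one bit for each subformula and at most one bit for each occurrence of an agent in $\phi$. Thus, there are at most $2^n$ states.

\begin{lemma}\label{transport lemma}
For any state $w$ and any $s\in T$, we have $s\equiv_C tp(w)$ iff there is a state $w'$ such that $w\sim_C w'$ and $tp(w')=s$.
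\end{lemma}
\begin{proof}
$(\Rightarrow)$: If $s$ and $tp(w)$ disagree on a modal formula $\mu$, then the owner of $\mu$ contains an agent $a\notin C$. For each such $\mu$, flip the bit $\sigma(\mu,a)$ of one such agent. The new bits together with type $s$ form the required state.

\noindent$(\Leftarrow)$: Let $\mu\in\Sigma$ have owner $D\subseteq C$. If $D=\varnothing$, then the two types agree on $\mu$ by item 1 of Definition~\ref{coherent}. Otherwise, states $w$ and $w'$ have the same bits for $\mu$, and the types agree on $\mu$ by Definition~\ref{canonical state}.
\end{proof}

As in~\cite{ny21}, an action is a vote for a formula signed with a key.

\begin{definition}\label{canonical M}
Let $\Delta=\Sigma\times Z$. For $\delta\in\Delta^\mathcal{A}$, let $\zeta_\delta\in Z^A$ map each agent in $A$ to the key in her action. Formula $[P]_Q\psi\in\Sigma$ is active under $\delta$ if
$$
\delta(a)=([P]_Q\psi,\,f_Q(\zeta_\delta))\quad\mbox{ for each } a\in P.
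$$
Let $(w,\delta,u)\in M$ if $tp(u)$ contains the goal of each formula in $tp(w)$ that is active under $\delta$.
\end{definition}

In particular, a formula $[\varnothing]_Q\psi\in\Sigma$ is always active. This completes the definition of $G(T,Z)$.

\begin{lemma}\label{refutation lemma}
If $[C]_B\psi\in\Sigma\setminus tp(w)$, then there is $\beta\in\Delta^B$ such that for each $\gamma\in\Delta^C$ there are $\delta\in\Delta^\mathcal{A}$ and a state $u$ for which $\delta=_B\beta$, $\delta=_C\gamma$, $(w,\delta,u)\in M$, and $\psi\notin tp(u)$.
\end{lemma}
\begin{proof}
Let $p\in\Sigma$ be a propositional variable, and let $\beta$ be any profile in which all members of $B$ vote for $p$. Consider any $\gamma\in\Delta^C$. Let $Y$ be the set of keys used in $\gamma$, and let $z$ be the key that the Escape condition provides for $Y$. Define
$$
\delta(a)=
\begin{cases}
\beta(a), & \mbox{if } a\in B,\\
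\gamma(a), & \mbox{if } a\in C,\\
(p,z), & \mbox{otherwise.}
\end{cases}
$$

\begin{claim}
The formulae active under $\delta$ form a $(C,B)$-plan.
\end{claim}
\begin{proof}
We check the three items of Definition~\ref{plan}. Agents outside of $C$ vote for $p$, and each agent votes for only one formula. This gives item 1.

Let $[P]_Q\chi$ be active and $a\in P$. Then, $f_Q(\zeta_\delta)=\zeta_\delta(a)\in Y$ because $a\in C$. Thus, no member of $Q$ has key $z$, by the choice of $z$. Hence, $Q\subseteq B\cup C$. This gives item 2.

Suppose that formulae $\mu_i=[P_i]_{Q_i}\chi_i$, $0\le i\le m$, are active, $m\ge 1$, $\mu_m=\mu_0$, and $\mu_i$ waits for $\mu_{i+1}$ for each $i<m$. Choose $a_{i+1}\in Q_i\cap P_{i+1}$ and let $a_0=a_m$. Then, $a_i\in P_i$, and so $\zeta_\delta(a_i)=f_{Q_i}(\zeta_\delta)$, for each $i<m$. This contradicts the Acyclicity condition, which gives item 3.
\end{proof}

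Hence, the active formulae that belong to $tp(w)$ also form a $(C,B)$-plan. By item 3 of Definition~\ref{coherent}, some type $s\in T$ contains their goals and does not contain $\psi$. Let $u$ be any state of type $s$. Then, $(w,\delta,u)\in M$ by Definition~\ref{canonical M}.
\end{proof}

\begin{lemma}\label{truth lemma}
$w\Vdash\chi$ iff $\chi\in tp(w)$, for each state $w$ and each $\chi\in\Sigma$.
\end{lemma}
\begin{proof}
We use induction on $\chi$. The cases of variables and Boolean connectives follow from the definitions of $\pi$ and of a type.

Let $\chi$ be $\K_C\psi$.

\noindent$(\Rightarrow)$: If $\chi\notin tp(w)$, then item 2 of Definition~\ref{coherent} and Lemma~\ref{transport lemma} give a state $w'\sim_C w$ such that $\psi\notin tp(w')$. Thus, $w\nVdash\chi$ by the induction hypothesis.

\noindent$(\Leftarrow)$: If $\chi\in tp(w)$ and $w\sim_C w'$, then $\chi\in tp(w')$ by Lemma~\ref{transport lemma}. Hence, $\psi\in tp(w')$ by the definition of a type. Thus, $w'\Vdash\psi$ by the induction hypothesis.

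Let $\chi$ be $[C]_B\psi$.

\noindent$(\Rightarrow)$: If $\chi\notin tp(w)$, then $w\nVdash\chi$ by Lemma~\ref{refutation lemma} and the induction hypothesis.

\noindent$(\Leftarrow)$: Let $\chi\in tp(w)$ and $\beta\in\Delta^B$. Let $\zeta\in Z^B$ list the keys in $\beta$, and let $\gamma(a)=(\chi,f_B(\zeta))$ for each $a\in C$. Suppose that $(w',\delta,u)\in M$, $w\sim_C w'$, $\delta=_B\beta$, and $\delta=_C\gamma$. Then, $\chi$ is active under $\delta$, and $\chi\in tp(w')$ by Lemma~\ref{transport lemma}. Hence, $\psi\in tp(u)$ by Definition~\ref{canonical M}. Therefore, $u\Vdash\psi$ by the induction hypothesis.
\end{proof}

We can now state the completeness theorem for finite games.

\begin{theorem}\label{completeness}
Each consistent formula of length $n$ with $k$ agents is satisfied in a state of a game such that
$$
|W|\le 2^n\qquad\mbox{and}\qquad|\Delta|\le n\cdot 2^{9k\cdot 3^{k/3}}.
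$$
If each observed coalition in the formula has at most one member, then one can take $|\Delta|\le n(k+1)$. In particular, a formula is provable iff it is satisfied in each state of each finite game.
\end{theorem}
\begin{proof}
Take $T$ from Lemma~\ref{coherent exists lemma} and $Z$ from Lemma~\ref{key lemma} or Lemma~\ref{circle lemma}. By Lemma~\ref{truth lemma}, the formula is satisfied in a state of $G(T,Z)$. This game has at most $2^n$ states and $|\Sigma|\cdot|Z|\le n|Z|$ actions. The last statement follows by applying this to the negation of a formula and using Theorem~\ref{soundness}.
\end{proof}

Theorem~\ref{completeness} cannot be extended to infinite sets of formulae. Indeed, the set that consists of $\neg[a]_\varnothing\bot$ and of all $[a]_\varnothing p_i$ and $\K_\varnothing\neg(p_i\wedge p_j)$, for natural numbers $i\neq j$, is satisfiable, but it requires a separate action for each $i$.

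Naumov and Yuan note that games in which a profile may have no outcome can be excluded by the axiom $\neg[C]_\varnothing\bot$. Let $\vdash^+$ denote provability with this additional axiom. The extended system is complete even for finite deterministic games.

\begin{theorem}\label{deterministic}
For a formula $\phi$ of length $n$ whose set of agents $A$ has size $k$, the following are equivalent:
\begin{enumerate}
\item $\nvdash^+\neg\phi$,
\item formula $\phi^+=\phi\wedge\K_\varnothing\neg[A]_\varnothing\bot$ is consistent in the original system,
\item $\phi$ is satisfied in a state of a deterministic game.
\end{enumerate}
The game in item 3 can be chosen with $2^{O(n)}$ states and $O(n)\cdot 2^{9k\cdot 3^{k/3}}$ actions.
\end{theorem}
\begin{proof}
Item 3 implies item 1 because all axioms hold in each state of a deterministic game and the rules preserve this property. Item 1 implies item 2 because $\vdash^+\K_\varnothing\neg[A]_\varnothing\bot$.

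Assume item 2, and consider the game built for $\phi^+$ in Theorem~\ref{completeness}. By Lemma~\ref{truth lemma}, formula $[A]_\varnothing\bot$ belongs to the type of no state. The mechanism ignores the agents outside of $A$. Thus, by Lemma~\ref{refutation lemma}, for all $w$ and $\delta$ we can choose a state $o(w,\delta)$ such that $(w,\delta,o(w,\delta))\in M$.

Define a deterministic game with the same actions and the set of states $W\times W$. Indistinguishability and the values of the variables are inherited from the first component. The outcome of $\delta$ in state $(w,v)$ is $(u,u)$, where $u=v$ if $(w,\delta,v)\in M$ and $u=o(w,\delta)$ otherwise. As $v$ ranges over $W$, state $u$ ranges exactly over the original outcomes of $\delta$ in $w$. No coalition distinguishes states that differ only in $v$. Hence, by induction on a formula and Definition~\ref{sat}, states $(w,v)$ and $w$ satisfy the same formulae. The size bounds hold because $\phi^+$ has length $O(n)$.
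\end{proof}

\section{Lower Bounds}\label{lower section}

In this section we formalize the round table from the introduction. Fix integers $d\ge 2$, $m\ge 0$, and $h\ge 1$. Consider disjoint teams $L_0,\dots,L_{2m+1}$, indexed modulo $2m+2$. Teams $L_0=\{x\}$ and $L_{m+1}=\{y\}$ have one agent each, and every other team has $d$ agents. Let $A$ be the set of all $2dm+2$ agents.

Variable $p_j$ says that team $L_j$ wins. In addition, agents $x$ and $y$ will be able to win in $h$ different ways, which are recorded by variables $q_0,\dots,q_h$ and $r_0,\dots,r_h$.

\begin{definition}\label{table}
Formula $\Lambda_{d,m,h}$ is the conjunction of
\begin{enumerate}
\item $[a]_{L_{j-1}}p_j$ for each $j\notin\{0,m+1\}$ and each $a\in L_j$,
\item $[x]_{L_{2m+1}}(p_0\wedge q_{i-1}\wedge\neg q_i)$ and $[y]_{L_m}(p_{m+1}\wedge r_{i-1}\wedge\neg r_i)$ for $1\le i\le h$,
\item $[\varnothing]_\varnothing((q_i\to q_{i-1})\wedge(r_i\to r_{i-1}))$ for $1\le i\le h$,
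\item $[\varnothing]_\varnothing\neg(p_0\wedge\dots\wedge p_{2m+1})$,
\item $\neg[A]_\varnothing\bot$.
\end{enumerate}
\end{definition}

For a fixed $d$, the length of this formula is $O(m+h)$.

\begin{lemma}\label{table sat lemma}
Formula $\Lambda_{d,m,h}$ is satisfied in a deterministic game in which each relation $\sim_a$ is the equality.
\end{lemma}
\begin{proof}
Let the states be the truth assignments to the variables of the formula, and let $\Delta=\{1,\dots,h\}\times\mathbb{Z}$. The outcome does not depend on the current state. It makes $p_j$ true iff the largest second component played in team $L_j$ exceeds the largest one played in team $L_{j-1}$. It makes $q_i$ true iff $i$ is less than the first component played by $x$, and similarly for $r_i$ and $y$. Item 4 of Definition~\ref{table} holds because the maxima cannot increase all the way around the table. Items 1 and 2 hold because an agent can exceed the integers that she observes. Items 3 and 5 are immediate.
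\end{proof}

Now consider any game with a finite set of actions $\Delta$ and any state $w$ such that $w\Vdash\Lambda_{d,m,h}$. By Definition~\ref{sat}, each conjunct in items 1 and 2 of Definition~\ref{table} is witnessed by a function from the profiles of the preceding team to $\Delta$. Fix such functions: one function $g_a$ for each agent $a\neq x,y$, and functions $g_x^1,\dots,g_x^h$ and $g_y^1,\dots,g_y^h$.

We say that team $L_j$ {\em answers} in a profile defined on $L_{j-1}\cup L_j$, or on a larger set, if some member of $L_j$ plays the value of one of her functions on the actions of $L_{j-1}$. The rest of the team can play anything. This freedom is the source of the lower bound, because different members of a team can answer different profiles of the preceding team.

\begin{lemma}\label{not all lemma}
There is no profile of $A$ in which all teams answer. For each $\beta\in\Delta^{L_m}$, actions $g_y^1(\beta),\dots,g_y^h(\beta)$ are distinct, and similarly for agent $x$.
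\end{lemma}
\begin{proof}
Let $\gamma\in\Delta^A$. By item 5 of Definition~\ref{table}, there is a triple $(w',\delta,u)\in M$ such that $w\sim_A w'$ and $\delta=_A\gamma$. In particular, $w\sim_a w'$ for each $a\in A$. Thus, if an agent follows one of her functions in $\gamma$, then $u$ satisfies the goal of the corresponding conjunct. State $u$ also satisfies the goals in items 3 and 4.

If all teams answer in $\gamma$, then $u$ satisfies each $p_j$, contrary to item 4. Next, suppose that $g_y^i(\beta)=g_y^{l}(\beta)$, where $i<l$. Choose $\gamma$ that extends $\beta$ and assigns this action to $y$. Then, $u\Vdash\neg r_i\wedge r_{l-1}$, contrary to item 3. The case of agent $x$ is symmetric.
\end{proof}

For $0\le j\le m+1$, we say that action $\alpha$ {\em leads to} profile $\beta\in\Delta^{L_j}$ if there is a profile of $L_0\cup\dots\cup L_j$ in which $x$ plays $\alpha$, team $L_j$ plays $\beta$, and teams $L_1,\dots,L_j$ answer.

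\begin{lemma}\label{merge lemma}
If $0\le j\le m$ and $S$ is a nonempty set of at most $d^j$ actions, then there is a profile $\beta\in\Delta^{L_j}$ to which all actions in $S$ lead.
\end{lemma}
\begin{proof}
We use induction on $j$. If $j=0$, then let $\beta(x)$ be the only element of $S$. If $j\ge 1$, then write $S$ as a union of $d$ nonempty sets $S_a$, one for each $a\in L_j$, of size at most $d^{j-1}$. By the induction hypothesis, all actions in $S_a$ lead to some $\beta_a\in\Delta^{L_{j-1}}$. Let $\beta(a)=g_a(\beta_a)$ for each $a\in L_j$.

Consider any $\alpha\in S_a$. Take a profile which shows that $\alpha$ leads to $\beta_a$ and extend it by $\beta$. Team $L_j$ answers in the extended profile due to agent $a$. Therefore, $\alpha$ leads to $\beta$.
\end{proof}

The last step combines the minimax theorem with sampling. This technique is standard in the study of small supports in zero-sum games~\cite{a94,ly94}, and the resulting estimate is a bipartite analog of the lower bound of Erd\H{o}s for Sch\"utte's tournament problem~\cite{e63}.

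\begin{theorem}\label{action lower bound}
Formula $\Lambda_{d,m,h}$ is satisfiable, and each game in which it is satisfied has at least $h\cdot 2^{d^m}$ actions.
\end{theorem}
\begin{proof}
The formula is satisfiable by Lemma~\ref{table sat lemma}. Consider a game with a finite set $\Delta$ as above and let $s=d^m$.

Let $R$ be the set of pairs $(\alpha,\alpha')\in\Delta^2$ for which there is a profile of $L_0\cup\dots\cup L_{m+1}$ in which $x$ plays $\alpha$, $y$ plays $\alpha'$, and teams $L_1,\dots,L_{m+1}$ answer. Let $R'$ be defined in the same way by the other half of the table: the profile is on $L_{m+1}\cup\dots\cup L_{2m+2}$, agent $x$ plays $\alpha$, agent $y$ plays $\alpha'$, and teams $L_{m+2},\dots,L_{2m+2}$ answer. The two halves share only agents $x$ and $y$. Thus, a pair in $R\cap R'$ would give a profile of $A$ in which all teams answer. Hence, $R\cap R'=\varnothing$ by Lemma~\ref{not all lemma}.

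Apply von Neumann's minimax theorem to the 0-1 matrix of relation $R$, and compare the value of this matrix game with $1/2$. There are two cases.

\noindent{\bf Case I}: there is a probability distribution on actions $\alpha$ under which $\Pr[(\alpha,\alpha')\in R]\le 1/2$ for each $\alpha'$. Draw $\alpha_1,\dots,\alpha_s$ independently from this distribution, and count the actions $\alpha'$ such that $(\alpha_i,\alpha')\in R$ for all $i\le s$. The expected count is at most $|\Delta|\cdot 2^{-s}$. On the other hand, by Lemma~\ref{merge lemma}, actions $\alpha_1,\dots,\alpha_s$ always lead to a common profile $\beta\in\Delta^{L_m}$. Thus, actions $g_y^1(\beta),\dots,g_y^h(\beta)$ are counted, and they are distinct by Lemma~\ref{not all lemma}. Therefore, $h\le|\Delta|\cdot 2^{-s}$.

\noindent{\bf Case II}: there is a probability distribution on actions $\alpha'$ under which $\Pr[(\alpha,\alpha')\in R]\ge 1/2$ for each $\alpha$. Then, $\Pr[(\alpha,\alpha')\in R']\le 1/2$ for each $\alpha$, because $R\cap R'=\varnothing$. Turning the table by $m+1$ places exchanges agents $x$ and $y$ and the two halves. Thus, the argument of Case I, applied to $R'$, again gives $h\le|\Delta|\cdot 2^{-s}$.
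\end{proof}

The example in the introduction is the case $d=2$, $m=9$, $h=1$. More generally, the case $d=2$ shows that the polynomial bound in Theorem~\ref{completeness} does not survive observed coalitions of size two. Note also that the lower bound uses neither modality $\K$ nor imperfect information.

\begin{corollary}
There is a constant $c$ such that inequalities~(\ref{main bounds}) hold for all $k\ge 2$ and $n\ge ck$. Formulae of length at most $n$ require $2^{2^{\Theta(n)}}$ actions in the worst case.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{soundness} and Theorem~\ref{completeness}. Choose $c_0$ so that $\Lambda_{3,m,h}$ always has length at most $c_0(m+h)$. Let $c=4c_0$, $m=\lfloor(k-2)/6\rfloor$, and $h=\lfloor n/(2c_0)\rfloor$. Then, $\Lambda_{3,m,h}$ has at most $k$ agents and length at most $n$. Also, $h\ge n/c$ and $3^m\ge 3^{(k-7)/6}\ge 3^{k/6}/4$. Thus, the lower bound follows from Theorem~\ref{action lower bound}. For the last statement, use $k\le n$ in the upper bound and $k=\lfloor n/c\rfloor$ in the lower bound.
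\end{proof}

The bound on the number of states is matched by the usual binary counter.

\begin{theorem}
For each $l\ge 1$ there is a satisfiable formula of length $O(l)$ with two agents that is satisfied only in games with at least $2^l$ states.
\end{theorem}
\begin{proof}
Consider formula $\K_\varnothing\theta$, where $\theta$ is the conjunction of $\neg\K_a\neg r_0$, $\neg\K_b r_0$, and, for $0\le i<l$,
\begin{gather*}
\K_a p_i\vee\K_a\neg p_i,\qquad \K_b q_i\vee\K_b\neg q_i,\\
q_i\leftrightarrow\neg(p_i\leftrightarrow r_i),\qquad r_{i+1}\leftrightarrow(p_i\wedge r_i).
\end{gather*}
Read variables $p_i$ and $q_i$ as the binary digits of numbers $p$ and $q$. The conjuncts say that $a$ knows $p$, that $b$ knows $q$, and that $q=p+r_0$ modulo $2^l$. The formula holds in any game whose states are all pairs $(p,r_0)$ and in which $a$ observes only $p$ and $b$ observes only $q$.

Conversely, suppose that the formula holds and $p=j$ in some state. Agent $a$ cannot distinguish this state from one where $r_0$ is true, and so $q=j+1$. Agent $b$ cannot distinguish the latter state from one where $r_0$ is false, and so $p=j+1$. Therefore, $p$ takes all $2^l$ values.
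\end{proof}

\section{Complexity}\label{complexity section}

By Theorem~\ref{action lower bound}, a model of a formula cannot in general be written down in exponential time. We search for a coherent set instead, using Pratt's elimination of types~\cite{p79}.

\begin{theorem}
Satisfiability and provability of a formula of length $n$ are decidable in time $2^{O(n)}$. If there are at least two agents, then both problems are EXPTIME-complete. The same is true for deterministic games and $\vdash^+$.
\end{theorem}
\begin{proof}
By Theorem~\ref{soundness}, Lemma~\ref{coherent exists lemma}, and Lemma~\ref{truth lemma}, a formula $\phi$ is satisfiable iff it is consistent iff it belongs to a type from a coherent set. For each $\equiv_\varnothing$-class of types, start with the whole class and repeatedly delete a type for which item 2 or item 3 of Definition~\ref{coherent} fails in the current set. The set that remains is coherent. By induction on the number of deletions, it includes each coherent subset of the class. Thus, $\phi$ is satisfiable iff it belongs to a type that remains in one of the classes. There are at most $2^n$ types, each of them has at most $2^n$ subsets $\Pi$, and Definition~\ref{plan} can be checked in polynomial time. Hence, the running time is $2^{O(n)}$. Theorem~\ref{deterministic} reduces the deterministic case to this one.

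For the hardness, we use the fact that satisfiability over arbitrary Kripke models of modal formulae with a box $\Box$ and the universal modality ${\sf U}$ is EXPTIME-hard~\cite{fl79,h96}. Let $a,b$ be distinct agents and $e$ be a new variable. Let translation $*$ fix the variables, commute with the Boolean connectives, and satisfy
$$
(\Box\psi)^*=\K_a(\neg e\to\K_b(e\to\psi^*)),\qquad({\sf U}\psi)^*=\K_\varnothing(e\to\psi^*).
$$
Each game defines a Kripke model on the set $\pi(e)$, in which $v'$ is a successor of $v$ if $v\sim_a u\sim_b v'$ for some $u\notin\pi(e)$. By induction on $\psi$, this model satisfies $\psi$ at $v$ iff $v\Vdash\psi^*$. Moreover, each Kripke model arises in this way from a deterministic game. Indeed, take its vertices and edges as states, and make $e$ true exactly at the vertices. Let each $\sim_a$-class consist of a vertex and its outgoing edges, let each $\sim_b$-class consist of a vertex and its incoming edges, and let the mechanism leave the state unchanged. Therefore, $\psi$ is satisfiable iff $e\wedge\psi^*$ is satisfiable, in either class of games. The statements about provability follow because EXPTIME is closed under complement.
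\end{proof}

\section{Conclusion}\label{conclusion section}

We have shown that the logic of coalition power with intelligence is complete with respect to finite games and is EXPTIME-complete, which answers the question of Naumov and Yuan. The number of actions that a formula may need is linear in its length and doubly exponential in the number of its agents, and it is polynomial when each observed coalition has at most one member.

The constant in the top exponent remains open. Our key systems protect every shortest cycle separately, which leads to $3^{k/3}$. The minimax argument uses only one half of the table at a time, which leads to $3^{k/6}$. We do not know which of the two, if either, is the true rate.

\end{document}
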